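\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\title{Asymptotic Enumeration of Simplicial Surfaces of High Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Triangulations without loops or multiple edges are the simplicial complexes that realise a surface. Their asymptotic number is known when the genus is fixed. We determine it up to a factor $1+o(1)$, with all constants explicit, when the surface is orientable and its genus is proportional to the number of triangles. Contractible cycles of length one or two are removed by a composition of generating functions. The non-contractible ones, which are negligible in fixed genus, obey a Poisson limit law and contribute an explicit constant factor. The proofs adapt the treatment of rapidly growing classes that Bodini, Singh and Zeilberger developed for trivalent maps and linear $\lambda$-terms.
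\end{abstract}

\tableofcontents

\section{Introduction}

We count triangulated surfaces, in the sense of combinatorial topology, when the genus grows linearly with the size. Our methods come from the study of parameters in classes of maps whose generating functions diverge.

\subsection{Motivation and main results}

A \emph{triangulation} of size $n$ and genus $g$ is a gluing of $2n$ triangles into the closed oriented surface of genus $g$. It has $3n$ edges and $n+2-2g$ vertices. It is \emph{simplicial} if it has neither loops nor multiple edges. For $g\ge1$ this says exactly that it is a simplicial complex. Let $T(n,g)$ and $S(n,g)$ count rooted triangulations and rooted simplicial triangulations respectively.

In the high genus regime, where $g/n$ stays away from $0$ and $1/2$, the numbers $T(n,g)$ can be approached through the Goulden--Jackson recurrence. We know of no such recurrence for $S(n,g)$, and the classical passage from $T$ to $S$ breaks down. Substitution removes only the \emph{contractible} loops and double edges. In fixed genus the others are too rare to matter, but in high genus they occur with probability bounded away from zero.

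Our results are expressed through a parameter $h\in(0,1/4)$ and the following functions of it:
\begin{equation}\label{eq:par}
\begin{gathered}
w=\sqrt{1-4h},\qquad \lambda=\frac{h}{(1+8h)^{3/2}},\qquad y=h(1-h)^3,\qquad x=\frac{(1+8h)w}{6h},\\
\kappa=\log\frac{1+w}{1-w},\qquad A=x-\kappa,\qquad \mu=\frac{(1-4h)(1+2h)}{4h^2},\\
\theta=\frac{3hA}{(1-h)w},\qquad V=\frac1{2\theta}-\frac{1-2h-2h^2}{(1-4h)^2}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
The function $h\mapsto\theta$ is a decreasing bijection from $(0,1/4)$ to $(0,1/2)$, and $V>0$. Let $n\to\infty$ with $g/n$ in a compact subset of $(0,1/2)$, and define $h$ by $\theta=g/n$. Then, uniformly,
\[
S(n,g)\sim \frac{3h\sqrt n}{\pi^2\,w^{5/2}\sqrt V}\;e^{-\mu}\;\frac{\Gamma(2g-\frac52)}{A^{2g-5/2}}\;y^{-n}.
\]
\end{theorem}

The theorem also counts the simplicial complexes on the vertex set $\{1,\dots,v\}$ that are homeomorphic to the orientable surface of genus $g$. Each has two orientations, and an automorphism fixing every vertex is trivial. Their number is therefore $v!\,S(n,g)/(12n)$, where $n=v-2+2g$.

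The factor $e^{-\mu}$ comes from the following limit law.

\begin{theorem}\label{thm:poisson}
Draw a triangulation of genus $g$ with probability proportional to $\lambda^{\mathrm{size}}/|\Aut|$. Count the free homotopy classes of its unoriented non-contractible cycles of length at most $2$. As $g\to\infty$, this number converges in distribution to $Poisson(\mu)$, uniformly for $h$ in compact subsets of $(0,1/4)$.
\end{theorem}

Table~\ref{tab} shows the part played by each kind of cycle.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Cycles & Treatment & Outcome\\ \midrule
Non-contractible, length $\le2$ & Factorial moments & The factor $e^{-\mu}$\\
Contractible, length $\le2$ & Composition on edges & The change of variable $\lambda\mapsto y$\\
Contractible, length $3$ & Composition on faces & A local Gaussian law for the size\\ \bottomrule
\end{tabular}
\caption{The three kinds of cycles in the proof of Theorem~\ref{thm:main}.}\label{tab}
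\end{table}

Our starting point is the way Bodini, Singh and Zeilberger \cite{BSZ} count bridgeless trivalent maps without regard to genus. They cut a map at a marked bridge and observe that, because the class grows factorially, only one of the resulting pieces is large. The factorial moments of the number of bridges can then be read off a differential equation. This gives a Poisson law, and hence the proportion of bridgeless maps.

We run the same argument with the Euler characteristic in the role of the size. At fixed $\lambda$ the weight of a surface grows factorially with $-\chi$, so cutting along short cycles leaves one large piece together with discs and annuli. The weight of the large piece is a derivative of the generating function of triangulations. Two difficulties are new: our cycles do not separate, and they come in parallel clusters, which must be counted once each.

\subsection{Related work}

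Tutte \cite{Tutte} counted planar simplicial triangulations. In fixed genus, $T(n,g)$ was estimated by Gao \cite{Gao}, and the simplicial case is treated by Fang, Kang, Mo{\ss}hammer and Spr\"ussel \cite{FKMS}. For varying genus, Sulanke and Lutz \cite{SL} listed the surfaces with few vertices, and Kr\"uger and Mecke \cite{KM} obtained Monte Carlo estimates, which they offered as a guide to rigorous asymptotics. We know of no earlier asymptotic equivalent for $S(n,g)$ in high genus.

For unrestricted triangulations of high genus, Budzinski and Louf \cite{BL} determined $T(n,g)$ up to a factor $e^{o(n)}$, and Lions \cite{Lions} studied the case with boundaries. We need a sharper estimate, Theorem~\ref{thm:tg}, and include a proof of it. It is an ingredient rather than our aim. Its form is that of the instanton formula predicted by Mari\~no, Schiappa and Weiss \cite{MSW}. Our proof borrows the random walk reading of a recurrence from Elvey Price, Fang, Louf and Wallner \cite{EFLW}, who treated linear recurrences.

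Poisson laws for short curves in large genus were obtained by Mirzakhani and Petri \cite{MP} for hyperbolic surfaces, and by Janson and Louf \cite{JL} for unicellular maps. Louf \cite{Louf} showed that high genus quadrangulations have short non-separating cycles with positive probability. Our moment computation follows the cutting scheme of \cite{MP}, and our tame maps are analogous to the tangle-free surfaces of Monk and Thomas \cite{MT}. Cutting along an extremal cycle is in the spirit of the tight boundaries of Bouttier, Guitter and Miermont \cite{BGM}.

\section{Definitions and basic tools}

Unless stated otherwise, estimates are uniform for $h$ in compact subsets of $(0,1/4)$. To prove such uniformity it suffices to argue along sequences on which $h$ converges. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Maps, holes and cycles}

\paragraph{Weights.}
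Maps are connected, lie on closed oriented surfaces, and are taken up to orientation-preserving homeomorphism. A map is \emph{rooted} if an oriented edge is distinguished. The \emph{weight} of a map with $m$ triangles is $z^m/|\Aut|$, where $z=\sqrt\lambda$. This amounts to labelling half-edges and using exponential generating functions, so cutting and gluing preserve weights. We set
\[
t_g(\lambda)=\sum_{n\ge1}\frac{T(n,g)}{6n}\lambda^n,\qquad s_g(y)=\sum_{n\ge1}\frac{S(n,g)}{6n}y^n,\qquad \D=\lambda\frac{\partial}{\partial\lambda}.
\]

\paragraph{Holes.}
A \emph{map with holes} has some labelled faces of degree $1$ or $2$, called holes, each rooted at one of its sides. All its other faces are triangles. A \emph{cycle} is a simple closed curve made of edges, and it is \emph{short} if its length is at most $2$. A hole is \emph{simple} if its boundary is a cycle. A cycle is \emph{essential} if it is non-contractible in the surface punctured once in each hole.

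A \emph{collar} of a hole $F$ is a short cycle bounding a closed disc that contains $F$ and no other hole. A simple hole is \emph{clean} if its boundary is its only collar. Recall that on a surface other than the sphere, a simple closed curve bounds at most one disc.

\begin{lemma}\label{lem:discs}
Let $D_1,D_2$ be closed discs bounded by short cycles, in a connected surface other than the sphere. If their interiors meet, then either one contains the other, or both boundaries are $2$-cycles through the same two vertices. In the second case, $D_1\cup D_2$ and the closure of $D_1\setminus D_2$ are discs bounded by $2$-cycles through these vertices.
\end{lemma}

\begin{proof}
If $\partial D_2$ misses the interior of $D_1$, then $D_1\subseteq D_2$. If $\partial D_2\subseteq D_1$, then $D_2\subseteq D_1$. Otherwise $\partial D_2$ has points on both sides of $\partial D_1$, so the two cycles share two vertices. One edge $e$ of $\partial D_2$ then runs inside $D_1$ and the other runs outside. The edge $e$ divides $D_1$ into two digons, exactly one of which lies in $D_2$. The other is the closure of $D_1\setminus D_2$, and attaching it to $D_2$ along $e$ gives $D_1\cup D_2$.
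\end{proof}

In particular, in positive genus, a hole that has a collar has a \emph{largest} one, whose disc contains the discs of all the others.

\subsection{Generating functions}

Differentiating \eqref{eq:par} gives
\begin{equation}\label{eq:der}
\frac{d\log\lambda}{dh}=\frac{w^2}{h(1+8h)},\quad \frac{d\log y}{dh}=\frac{w^2}{h(1-h)},\quad \frac{dA}{dh}=-\frac{w^3}{6h^2},\quad \frac{dx}{dh}=-\frac{1-2h+16h^2}{6h^2w}.
\end{equation}
Thus $\D A=-x$. As $h$ runs through $(0,1/4)$, $\lambda$ increases from $0$ to $\lambda_c=1/(12\sqrt3)$, while $x$ and $A$ decrease from $\infty$ to $0$. Near $h=1/4$ we have $A=O(w^5)$.

Put $f(k,g)=(3k-4)T(k-2,g)$ for $k\ge3$. Put $f(1,0)=\frac12$ and $f(2,0)=2$, and let $f$ vanish otherwise. Goulden and Jackson \cite{GJ} proved that, for $k\ge2$ and $c_k=4(3k-4)/(k-1)$,
\begin{equation}\label{eq:GJ}
f(k,g)=c_k\Big((k-2)(3k-8)f(k-2,g-1)+\sum_{i+j=k}\ \sum_{g_1+g_2=g}f(i,g_1)f(j,g_2)\Big).
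\end{equation}

Let $\alpha_k=f(k,0)$ and $U=\sum_k\alpha_k\lambda^k$. Let $M=1+\sum_{n\ge1}T(n,0)\lambda^n$ and $R=\sqrt{1+8h}$. These series are determined by $(\D-1)U=4(3\D-4)U^2$, with $\alpha_1=\frac12$, and by $\lambda^2(3\D+2)M=U-\lambda/2$. Substitution using \eqref{eq:der} confirms that
\begin{equation}\label{eq:UM}
U=\frac{h}{2(1+8h)}=\frac{\lambda R}{2},\qquad 2\lambda M=1-\frac{1+2h}{R}.
\end{equation}
Both series converge for $\lambda<\lambda_c$.

\paragraph{Discs.}
A hole of degree $2$ can be collapsed to an oriented edge. So $M$ is the weight of planar maps with one hole, of degree $2$; the term $1$ stands for a single edge. Deleting the loop around a hole of degree $1$ merges it with a triangle into a hole of degree $2$. So planar maps with one hole, of degree $1$, have weight $zM$. A non-simple hole of degree $2$ is otherwise bounded by two loops. Hence the triangulated digons with two distinct corners, the single edge included, have weight
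\begin{equation}\label{eq:J}
J=M-\lambda M^2=(1-h)R,\qquad\text{and}\qquad \lambda J^3=y.
\end{equation}

\paragraph{Cylinders.}
For $p,q\in\{1,2\}$, let $\bC_{pq}$ be the weight of planar maps with two holes, of degrees $p$ and $q$. Let $\bK_{pq}$ count those whose second hole is simple, and $\bG_{pq}$ those whose two holes are simple.

\begin{lemma}\label{lem:cyl}
The matrices $\bC,\bK,\bG$ are invertible, and $\bC=\bK\bG^{-1}\bK^{\top}$. The column vector $u=(6xz,\,6x)^\top$ satisfies $u^\top\bC^{-1}u=2\mu$.
\end{lemma}

\begin{proof}
The two operations just described give $\bC_{22}=(6\D+2)M$, $\bC_{12}=z(6\D+4)M$ and $\bC_{11}=1+z\bC_{12}$. By \eqref{eq:UM},
\[
\bC_{11}=R,\qquad \bC_{12}=\frac{R-1}{z},\qquad \bC_{22}-\frac{\bC_{12}^2}{\bC_{11}}=2R^2 .
\]
So $\bC$ is invertible, and
\[
u^\top\bC^{-1}u=36x^2\Big(\frac\lambda R+\frac1{2R^4}\Big)=\frac{1-4h}{h}+\frac{1-4h}{2h^2}=2\mu .
\]
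A non-simple hole is bounded by two loops. One separates it from the other hole, the second encloses a triangulated monogon, and either may carry the root. With $\bL=\left(\begin{smallmatrix}1&0\\2zM&1\end{smallmatrix}\right)$, this gives $\bK=\bL\bG$ and $\bC=\bL\bK^\top$. Since $\bG$ is symmetric, the remaining claims follow.
\end{proof}

\subsection{Analytic combinatorics}

The first lemma is a case of the principle that a product of rapidly growing series is governed by its extreme terms \cite{Bender,BSZ}. For $j\ge1$ put $\omega(j)=\Gamma(j-\frac12)A^{-j}$.

\begin{lemma}\label{lem:extreme}
For fixed $r\ge1$, the sum of $\omega(j_1)\cdots\omega(j_r)$ over positive integers with $j_1+\dots+j_r\le j$ is $O(\omega(j-r+1))$.
\end{lemma}

\begin{proof}
In $\sum_{i=1}^{j-1}\omega(i)\omega(j-i)$ the two extreme terms are $O(\omega(j-1))$. By log-convexity of $\Gamma$, each of the others is $O(\omega(j-2))=O(\omega(j-1)/j)$. Induct on $r$, and then sum over the value of $j_1+\dots+j_r$.
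\end{proof}

\begin{lemma}[Local limit schema]\label{lem:llt}
Let $Z_m$ be integer random variables and let $\nu_m$ be real numbers. Suppose that, as $m\to\infty$,
\[
\E\, e^{\tau(Z_m-\nu_m)/\sqrt m}\to e^{\sigma^2\tau^2/2}\quad(\tau\in\mathbb R),\qquad |\E\, e^{\mathrm i\beta Z_m}|\le e^{-cm\beta^2}\quad(|\beta|\le\pi).
\]
Then $\sigma^2>0$, and $\Pb(Z_m=j_m)\sim(2\pi\sigma^2m)^{-1/2}$ for integers $j_m=\nu_m+O(1)$.
\end{lemma}

\begin{proof}
The first hypothesis gives convergence in distribution, hence convergence of characteristic functions. The second then forces $\sigma^2\ge2c$. It also provides dominated convergence in the Fourier inversion formula, after rescaling $\beta$ by $\sqrt m$.
\end{proof}

\section{A quadratic recurrence and the growth of triangulations}

This section proves the following estimate for unrestricted triangulations.

\begin{theorem}\label{thm:tg}
Each series $t_g$ converges for $\lambda<\lambda_c$. As $g\to\infty$,
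\[
t_g(\lambda)\sim\frac{h}{\pi\sqrt{2\pi}\,w^{5/2}}\;\frac{\Gamma(2g-\frac52)}{A^{2g-5/2}} .
\]
\end{theorem}

\begin{corollary}\label{cor:der}
For fixed $b,k\ge0$ we have $\D^bt_g\sim(2gx/A)^b\,t_g$ and $t_{g-k}\sim(A/2g)^{2k}\,t_g$. Moreover $t_g\asymp\omega(2g-2)$.
\end{corollary}

\begin{proof}
Only the first claim needs an argument. Since $\D A=-x$, the theorem gives $t_g(\lambda e^{\tau/g})/t_g(\lambda)\to e^{2\tau x/A}$ for every real $\tau$. Convergence of moment generating functions implies convergence of moments.
\end{proof}

For an integer $N\ge1$, put $a_k=a_k(N)=\sum_gf(k,g)N^{-2g}$. By \eqref{eq:GJ},
\begin{equation}\label{eq:a}
a_k=c_k\Big(\frac{(k-2)(3k-8)}{N^2}\,a_{k-2}+\sum_{i+j=k}a_ia_j\Big).
\end{equation}
We first estimate $a_k$ for fixed $N$. We then carry that estimate down to $k$ proportional to $N$, and finally isolate a single genus.

Regard $h,w,\lambda,A$ as functions of $x\in(0,\infty)$, with primes denoting derivatives in $x$. Put $\phi=-x\log\lambda-A$. Then
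\[
\phi'=-\log\lambda,\qquad A'=x\phi'',\qquad x\phi''=\frac{w^4}{1-2h+16h^2}.
\]
We compare $a_k$ with
\[
\Omega_k=\frac{1}{24\pi N}\,e^{N\phi(k/N)+\psi(k/N)},\qquad\text{where}\quad e^{\psi}=\frac{\sqrt{w\phi''}}{x},
\]
and we write $Q_k=a_k/\Omega_k$.

\subsection{Connected and disconnected triangulations}

\begin{lemma}\label{lem:anchor}
For fixed $N$, $\ \lim_{k\to\infty}Q_k=\sqrt{2\pi N}\,N^Ne^{-N}/N!$.
\end{lemma}

\begin{proof}
Let $\tau_n=\sum_gT(n,g)N^{n+2-2g}$. Let $X$ be an $N\times N$ Hermitian Gaussian matrix with $\E X_{ij}X_{kl}=\delta_{il}\delta_{jk}$. Wick's formula \cite[Chapter 3]{LZ} gives the formal identity
\[
\exp\Big(\sum_{n\ge1}\frac{\tau_n}{6n}\lambda^n\Big)=\sum_{n\ge0}\frac{\E(\tr X^3)^{2n}}{9^n(2n)!}\lambda^n .
\]

Both $(\tr X^3)^{2n}$ and $\tr X^{6n}$ are homogeneous of degree $6n$ in the eigenvalues. The ratio of their expectations is therefore a ratio of integrals over the unit sphere of $\mathbb R^N$, against the squared Vandermonde determinant. Both functions are exponentially small away from the $2N$ points $\pm e_j$. At small distance $r$ from such a point, both equal $\exp(-3nr^2(1+O(r)))$ up to an exponentially small error. By Laplace's method the ratio tends to $1$.

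The Harer--Zagier formula \cite{HZ} states that $\E\tr X^{2m}=(2m-1)!!\sum_j2^j\binom mj\binom N{j+1}$. Its last term, with Stirling's formula, gives
\[
\frac{\E(\tr X^3)^{2n}}{9^n(2n)!}\sim\frac{(6n)^{N-1}}{(N-1)!}\cdot\frac{6^nn!}{2\pi n}.
\]
Bender's theorem \cite{Bender} says that $[\lambda^n]\log(1+\sum_{i\ge1} e_i\lambda^i)\sim e_n$ whenever $e_{n-1}=o(e_n)$ and $\sum_{0<i<n}|e_ie_{n-i}|=O(e_{n-1})$. It applies here, so $\tau_n/(6n)$ has the same equivalent. Since $a_k=(3k-4)N^{-k}\tau_{k-2}$, we obtain
\[
a_k\sim\frac{(6k)^N\,6^kk!}{24\pi k^2\,(N-1)!\,N^k}.
\]
As $x\to\infty$ we have $\phi=(x+1)\log(6x)-x+1+O(1/x)$ and $e^\psi\sim x^{-3/2}$. Comparing with $\Omega_k$ completes the proof.
\end{proof}

\subsection{Linearising the recurrence}

In each product $a_ia_j$ of \eqref{eq:a}, we treat the factor of smaller index as a coefficient. This gives
\begin{equation}\label{eq:lin}
Q_k=\sum_{1\le i\le k/2}p_{k,i}\,Q_{k-i},\qquad
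p_{k,i}=c_k\Big((2-\mathbf 1_{i=k/2})\,a_i+\mathbf 1_{i=2}\frac{(k-2)(3k-8)}{N^2}\Big)\frac{\Omega_{k-i}}{\Omega_k}.
\end{equation}
Put $\Phi(r,\xi)=24U(r)+36\xi^2r^2$. By \eqref{eq:par} and \eqref{eq:UM}, $\Phi(\lambda(x),x)=1$.

\begin{lemma}\label{lem:kernel}
Fix $\varepsilon>0$. There is $\delta>0$ such that, uniformly for large $N$ and all $k\ge\varepsilon N$,
\[
p_{k,i}\le Ce^{-\delta i},\qquad \sum_ip_{k,i}=1+O(k^{-2}).
\]
If $k/N\to x\in(0,\infty)$, then $p_{k,i}\to p_i(x):=24\alpha_i\lambda^i+\mathbf 1_{i=2}\,36x^2\lambda^2$ for each $i$.
\end{lemma}

\begin{proof}
Write $x=k/N$. The functions $\phi'-\log x$ and $\psi+\frac32\log x$ are analytic in $1/x$ near $0$. So on $[\varepsilon/2,\infty)$ we have $\phi''\asymp1/x$, $\psi'=O(1/x)$ and $\phi''',\psi''=O(x^{-2})$.

\emph{Ratios of $\Omega$.} For $i\le k/2$, the mean of $\phi'$ on $[x-i/N,x]$ is at least its mean on $[x/2,x]$. The latter exceeds $\phi'(x/2)+2\delta$ for some $\delta=\delta(\varepsilon)>0$. With $r_*=e^{-\delta}\lambda(x/2)$ we obtain
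\begin{equation}\label{eq:ratio}
\Omega_{k-i}/\Omega_k\le Cr_*^{\,i}e^{-\delta i}.
\end{equation}
Note that $r_*=O(1/x)$ and $r_*\le\lambda(\varepsilon/2)<\lambda_c$.

\emph{The small factor is nearly planar.} Let $b_i=a_i-\alpha_i\ge0$ and $B(r)=\sum_{i\le k/2}b_ir^i$. Subtract the planar recurrence from \eqref{eq:a}, and use $c_i\le12$ and $(i-2)(3i-8)\le3i^2$. For $0\le r\le r_*$ this gives
\[
B(r)\le Cr^3N^{-2}+\Phi(r,x/2)\,B(r)+12B(r)^2 .
\]
The series $\Phi(\cdot,x/2)$ has nonnegative coefficients and no constant term, so $\Phi(r,x/2)\le e^{-\delta}$. For large $N$, the inequality therefore prevents $B(r)$ from taking the value $(1-e^{-\delta})/24$. Since $B(0)=0$, $B$ stays below that value, and hence
\[
B(r_*)=O(r_*^3N^{-2})=O(k^{-2}).
\]
With \eqref{eq:ratio}, this proves $p_{k,i}\le Ce^{-\delta i}$. It also shows that replacing each $a_i$ by $\alpha_i$ changes $\sum_ip_{k,i}$ by $O(k^{-2})$.

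\emph{Expansion.} The terms with $i>k^{1/4}$ are negligible. For the others, Taylor's formula gives
\[
\frac{\Omega_{k-i}}{\Omega_k}=\lambda^i\Big(1+\frac{i^2\phi''}{2N}-\frac{i\psi'}{N}+O\Big(\frac{i^4}{k^2}\Big)\Big),
\]
which identifies the limits $p_i(x)$. We also have $c_k=12\big(1-\frac1{3k}+O(k^{-2})\big)$ and $(k-2)(3k-8)=3k^2\big(1-\frac{14}{3k}+O(k^{-2})\big)$. Therefore
\[
\sum_ip_{k,i}=1+\frac1N\Big[\frac{\phi''}2\D^2\Phi-\psi'\,\D\Phi-\frac1{3x}-168x\lambda^2\Big]+O(k^{-2}),
\]
where $\D$ acts on the first argument of $\Phi$ and the result is evaluated at $(\lambda(x),x)$.

It remains to see that the bracket vanishes. Put $P(x)=\D\Phi(\lambda(x),x)$. Differentiating $\Phi(\lambda(x),x)=1$ gives $\phi''P=72x\lambda^2$. Differentiating $P$ gives $P'=-\phi''\D^2\Phi+144x\lambda^2$. Using $36x^2\lambda^2=(1-4h)/(1+8h)$ and \eqref{eq:der}, the bracket becomes
\[
-\frac{P'}2-P\psi'-96x\lambda^2-\frac1{3x}=-\frac P2\,\frac{d}{dx}\log\frac{Pe^{2\psi}}{\lambda^{8/3}h^{1/3}} .
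\]
Finally $Pe^{2\psi}=72\lambda^2w/x=432\,\lambda^{8/3}h^{1/3}$, so the logarithm is constant.
\end{proof}

\begin{proposition}\label{prop:Q}
As $N\to\infty$, $\ Q_m\to1$ uniformly for $m/N$ in compact subsets of $(0,\infty)$.
\end{proposition}

\begin{proof}
Consider the decreasing Markov chain that jumps from $k$ to $k-i$ with probability proportional to $p_{k,i}$. Start it at $l\ge m$, and let $Z$ be its first position that is at most $m$. Then $Z>m/2$. The chain visits each site at most once, so \eqref{eq:lin} and Lemma~\ref{lem:kernel} give, uniformly in $l$,
\begin{equation}\label{eq:walk}
Q_l=(1+O(1/N))\,\E\,Q_Z,\qquad \Pb(Z=m-i)\le Ce^{-\delta i}.
\end{equation}

Apply the second bound at the level $m+m_0$, for a large constant $m_0$. It shows that the chain visits $[m,m+m_0]$ with probability at least $\frac12$. Unit steps have probability bounded below there, because $p_1(x)=12\lambda$. Hence $\Pb(Z=m)\ge c$, and so $Q_m\le CQ_l$ for all $l\ge m$.

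The same inequality with a smaller index in the role of $m$ gives $Q_j\le CQ_m$ for $m/4\le j\le m$. By \eqref{eq:walk}, this bound then holds for all $j\ge m/4$.

Now let $m/N\to x$. Along a subsequence, $Q_{m+j}/Q_m$ converges for every $j\in\mathbb Z$ to a limit $q_j$. The sequence $(q_j)$ is bounded, and dominated convergence in \eqref{eq:lin} gives $q_j=\sum_ip_i(x)q_{j-i}$. The $p_i(x)$ form a probability distribution with $p_1(x)>0$. By the Choquet--Deny theorem \cite{CD}, every bounded solution of such an equation is constant, so $q_j=1$ for all $j$.

Thus \eqref{eq:walk} gives $Q_l=(1+o(1))Q_m$, uniformly in $l\ge m$. Let $l\to\infty$ and apply Lemma~\ref{lem:anchor}. The limit found there tends to $1$ by Stirling's formula.
\end{proof}

\subsection{Fixing the genus}

\begin{proposition}\label{prop:f}
The function $A/x$ increases from $0$ to $1$ as $x$ runs through $(0,\infty)$. Let $k\to\infty$ with $g/k$ in a compact subset of $(0,1/2)$. Define $x$ by $A/x=2g/k$, and put $N_*=k/x$. Then
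\[
f(k,g)\sim\frac{\sqrt{w\phi''}}{12\pi k\sqrt{2\pi N_*(x^2\phi''-A)}}\Big(\frac{N_*}e\Big)^{2g}\lambda^{-k}.
\]
\end{proposition}

\begin{proof}
Let $N$ be an integer with $k/N$ in a compact range, and define $G$ by $\Pb(G=g)=f(k,g)N^{-2g}/a_k$. We check the hypotheses of Lemma~\ref{lem:llt}.

Put $\Psi(\log N)=N\phi(k/N)$. Its first two derivatives are $-NA$ and $N(x^2\phi''-A)$, evaluated at $x=k/N$, and its third is $O(N)$. Take $\tau$ bounded and such that $N_1=Ne^{-\tau/(2\sqrt N)}$ is an integer. By Proposition~\ref{prop:Q},
\[
\log\E\, e^{\tau G/\sqrt N}=\log\frac{a_k(N_1)}{a_k(N)}=\frac{\tau\sqrt NA}2+\frac{\tau^2(x^2\phi''-A)}8+o(1).
\]
These values of $\tau$ become dense and the left side is convex in $\tau$. So the estimate holds for every real $\tau$.

Next let $|\beta|\le\pi$ and $\rho_l=|a_l(Ne^{\mathrm i\beta/2})|/a_l(N)\le1$. Replace $N$ by $Ne^{\mathrm i\beta/2}$ in \eqref{eq:a}. No coefficient increases in modulus. The coefficient of $a_{l-2}$ becomes
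\[
c_l\big(4+(l-2)(3l-8)N^{-2}e^{-\mathrm i\beta}\big),
\]
whose modulus has decreased by a factor at most $1-c\beta^2$ when $k/2\le l\le k$. For these $l$,
\[
\rho_l\le\sum_i\pi_{l,i}\,(1-c\beta^2\mathbf 1_{i=2})\,\rho_{l-i},\qquad \pi_{l,i}=p_{l,i}Q_{l-i}/Q_l .
\]
Here $\sum_i\pi_{l,i}=1$, $\pi_{l,i}\le Ce^{-\delta i}$ and $\pi_{l,2}\ge c$. For a small constant $\eta>0$ we have $\sum_i\pi_{l,i}e^{\eta\beta^2i}=1+O(\eta\beta^2)$. Induction on $l$ therefore gives $\rho_l\le e^{-\eta\beta^2(l-k/2)}$, the cases $l\le k/2$ being trivial. Taking $l=k$ gives the second hypothesis.

Lemma~\ref{lem:llt} now shows that $x^2\phi''-A=x^2(A/x)'$ is positive. The limits of $A/x$ are clear from \eqref{eq:par}. Take $N=\lfloor N_*\rfloor$, so that $g=NA(k/N)/2+O(1)$. Then
\[
f(k,g)=N^{2g}a_k\,\Pb(G=g)\sim \frac{2N^{2g}\,\Omega_k}{\sqrt{2\pi N(x^2\phi''-A)}} .
\]
The exponent $2g\log N+\Psi(\log N)$ is stationary at $N_*$, so replacing $N$ by $N_*$ changes it by $O(1/N)$. At $N_*$ we have $N_*\phi=-k\log\lambda-2g$, which gives the stated formula.
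\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tg}]
Write $\lambda_0$ for the argument of $t_g$, so that
\[
t_g(\lambda_0)=\sum_{k\ge3}\frac{f(k,g)\,\lambda_0^{k-2}}{6(k-2)(3k-4)}.
\]
In the range of Proposition~\ref{prop:f}, the exponential part of the summand is $(2g/e)^{2g}$ times the exponential of $-2g\log A+k\log(\lambda_0/\lambda)$. This exponent has $k$-derivative $\log(\lambda_0/\lambda)$. Its second derivative is $-A\phi''/(N_*(x^2\phi''-A))<0$. So it has a unique maximum, where $\lambda=\lambda_0$.

For $(2+\eta)g\le k\le Kg$, with $\eta$ small and $K$ large, Laplace's method gives the contribution
\[
\frac{\sqrt w}{216\,\pi k^3\lambda^2\sqrt A}\Big(\frac{2g}{eA}\Big)^{2g},\qquad\text{evaluated at }\lambda=\lambda_0,\ k=\frac{2gx}{A}.
\]
Since $216x^3\lambda^2=w^3/h$ and $\Gamma(2g-\frac52)\sim\sqrt{2\pi}(2g)^{2g-3}e^{-2g}$, this is the claimed equivalent. We bound the two remaining ranges.

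By \eqref{eq:GJ}, $f(k,g)\le f(k+1,g)$, and $f(k,g)=0$ for $k\le2g$. So the terms with $k<(2+\eta)g$ sum to at most $O(g)\lambda_0^{-\eta g}$ times the term at $k=\lceil(2+\eta)g\rceil$. By concavity, that term is at most $e^{-cg}$ times the largest one, with $c$ independent of small $\eta$. This range is thus negligible.

For large $k$, choose $x_1$ with $\lambda(x_1)>\lambda_0$ and take $N=\lceil k/x_1\rceil$. Proposition~\ref{prop:Q} gives, for all $g$,
\[
f(k,g)\lambda_0^k\le N^{2g}a_k\lambda_0^k\le C(Ck)^{2g}e^{-ck}.
\]
This proves convergence of $t_g(\lambda_0)$. The terms with $k>Kg$ sum to at most $e^{-cKg/2}(Cg)^{2g}$, which is negligible for large $K$.
\end{proof}

\section{Short cycles and Poisson distributions}

Throughout this section $k\ge0$ is fixed and $g\to\infty$. We consider maps of genus $g-k$ with $2k$ holes, which is what cutting a triangulation of genus $g$ along $k$ jointly non-separating cycles produces. Their punctured surface $\Sigma$ has Euler characteristic $2-2g$. Weights indexed by the degrees of the holes are viewed as vectors in $(\mathbb R^2)^{\otimes2k}$.

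\begin{lemma}\label{lem:holes}
Let $W(p_1,\dots,p_{2k})$ be the total weight of these maps. Then $W/t_g\to u^{\otimes2k}$, with $u$ as in Lemma~\ref{lem:cyl}.
\end{lemma}

\begin{proof}
Give faces of degree $1$ and $2$ the weights $v_1$ and $v_2$. In the dual map, repeatedly delete vertices of degree $1$, and then smooth the vertices of degree $2$. In positive genus this leaves a trivalent map of the same genus.

Planted trees have the series $Y=v_1+v_2Y+zY^2$. Each edge of the trivalent map stands for a path with series
\[
(1-v_2-2zY)^{-1}=\big((1-v_2)^2-4zv_1\big)^{-1/2}.
\]
The total weight is therefore $t_{g-k}(\Lambda)$, where $\Lambda=\lambda\big((1-v_2)^2-4zv_1\big)^{-3/2}$.

We obtain $W$ by applying $\prod_ip_i\,\partial/\partial v_{p_i}$ at $v_1=v_2=0$. There $\partial_{v_1}\log\Lambda=6z$ and $2\partial_{v_2}\log\Lambda=6$. By Corollary~\ref{cor:der}, the term in $\D^{2k}t_{g-k}$ dominates, and $\D^{2k}t_{g-k}\sim x^{2k}t_g$.
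\end{proof}

\subsection{Tame maps}

Call a subgraph $H$ \emph{admissible} if it is the union of all the hole boundaries and some essential short cycles. Cutting $\Sigma$ along $H$ produces \emph{pieces}, namely the punctured holes and some triangulated surfaces with boundary. Call $H$ \emph{thin} if one piece has Euler characteristic $2-2g$.

\begin{lemma}\label{lem:thin}
Fix $K$. The pairs formed by a map and an admissible subgraph with at most $K$ edges have total weight $O(t_g)$. Those in which the subgraph is not thin have total weight $O(t_g/g)$.
\end{lemma}

\begin{proof}
We may assume that $H$ is nonempty. Consider a triangulated piece of genus $g'$ with $b$ rooted boundaries of bounded lengths. Fill each boundary with a fixed triangulated disc and mark the $b$ root edges. This operation is injective, so such pieces have total weight $O(\D^bt_{g'})$. That is $O(1)$ for discs and annuli. By Corollary~\ref{cor:der}, it is $O(\omega(j))$ when $j=2g'-2+b\ge1$.

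Let $\mathcal N$ be a regular neighbourhood of $H$ together with all the pieces that are unpunctured discs. Each component of $\mathcal N$ contains a closed walk that is non-contractible in $\Sigma$, so it is neither a disc nor a sphere. Hence $\chi(\mathcal N)\le0$. If the pieces of negative Euler characteristic have $\chi=-j_1,\dots,-j_r$, then
\[
j_1+\dots+j_r=2g-2+\chi(\mathcal N)\le2g-2 .
\]

A pair is determined by the ribbon graph $H$, the assignment of its boundary walks to pieces, and the pieces themselves. There are boundedly many choices for the first two. By Lemma~\ref{lem:extreme}, the total weight is $O(\omega(2g-2))=O(t_g)$. It is $O(\omega(2g-3))=O(t_g/g)$ once we exclude the case $r=1$, $j_1=2g-2$.
\end{proof}

Let $\xi$ be the number of essential short cycles of a map. Call the map \emph{tame} if the union of all of them and of the hole boundaries is thin.

\begin{corollary}\label{cor:tame}
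For each fixed $r$, the weighted sum of $\xi^r$ over all maps is $O(t_g)$. The maps that are not tame have weight $o(t_g)$.
\end{corollary}

\begin{proof}
An $r$-tuple of essential short cycles defines an admissible subgraph of bounded size, and each subgraph comes from boundedly many tuples. This proves the first claim. It follows that the maps with $\xi>K$ have weight $O(t_g/K)$. By Lemma~\ref{lem:thin}, the non-tame maps with $\xi\le K$ have weight $O_K(t_g/g)$. Let $g\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:structure}
A tame map contains a connected subsurface $\Sigma_0$ that meets no hole and no essential short cycle, and whose complement in $\Sigma$ is a disjoint union of annuli and once-punctured discs. Each of these components contains a hole or an essential short cycle. Every hole has a collar, and the discs of all its collars lie in the component of that hole.
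\end{lemma}

\begin{proof}
Let $\Sigma_0$ be the piece of Euler characteristic $2-2g$, shrunk slightly. Its complement has Euler characteristic $0$. Each component of the complement has a boundary and contains a hole or an essential short cycle, so none is an unpunctured disc. Hence each has Euler characteristic $0$, and is an annulus or a once-punctured disc.

The boundary of a simple hole is a collar. A non-simple hole is bounded by two loops in its punctured disc. Together they wind once around the puncture, so one of them is a collar.

Finally, a collar is essential and so avoids $\Sigma_0$. The outside of a collar has positive genus, so it cannot lie in a component of the complement. It therefore contains $\Sigma_0$, and the disc of the collar lies in the component of its hole.
\end{proof}

\subsection{Collars and clean holes}

Let $\mathcal V$ be the class of maps whose holes are simple, clean and pairwise vertex-disjoint, and let $W^{\mathrm{cl}}$ be its vector of weights. To \emph{fill} a hole of degree $q$ is to glue into it a planar map with two holes, along the second of these, which must be simple and of degree $q$. The glued cycle is the \emph{seam}.

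\begin{lemma}\label{lem:fill}
Fill all the holes of a map in $\mathcal V$. Then each seam is the largest collar of the corresponding new hole. Every tame map arises in this way.
\end{lemma}

\begin{proof}
Let $D_1,D_2,\dots$ be the disjoint discs bounded by the seams. Let $D\supseteq D_1$ be the disc of the largest collar of the first hole. If $\partial D$ avoids the interiors of all the other $D_j$, then it is a collar in the original map, and cleanness gives $D=D_1$.

Suppose instead that $\partial D$ enters the interior of some $D_j$ with $j\ne1$. The discs $D$ and $D_j$ are not nested, since each contains a hole that the other does not. By Lemma~\ref{lem:discs}, the closure of $D\setminus D_j$ is a disc bounded by a $2$-cycle whose vertices lie on $\partial D_j$. This cycle enters none of the filled discs, so it is a collar of the first hole in the original map. It differs from $\partial D_1$ because the holes are vertex-disjoint. This contradicts cleanness.

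In a tame map, the largest collars exist and bound disjoint discs by Lemma~\ref{lem:structure}. Erasing the interiors of these discs gives a map in $\mathcal V$.
\end{proof}

Filling is therefore injective, except that a seam of length $q$ can be rooted in $q$ ways. Put $\Delta=\operatorname{diag}(1,2)$. Lemma~\ref{lem:fill} and Corollary~\ref{cor:tame} give
\[
W=(\bK\Delta^{-1})^{\otimes2k}\,W^{\mathrm{cl}}+o(t_g).
\]
By Lemma~\ref{lem:holes} it follows that
\begin{equation}\label{eq:clean}
W^{\mathrm{cl}}/t_g\to(\Delta\bK^{-1}u)^{\otimes2k}.
\end{equation}

\subsection{Factorial moments}

For a triangulation of genus $g$ without holes, let $Y_k$ be the number of $k$-tuples of oriented short cycles with the following properties:
\begin{itemize}
\item the cycles are pairwise vertex-disjoint, and their union does not separate the surface;
\item after cutting along them and capping the $2k$ boundaries with holes, the hole on the left bank of each cycle is clean.
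\end{itemize}
Expectations refer to the distribution of Theorem~\ref{thm:poisson}.

\begin{lemma}\label{lem:Y}
$\E\,Y_k\to(2\mu)^k$.
\end{lemma}

\begin{proof}
Root each cycle and cut. This is a bijection onto the maps of genus $g-k$ with simple, pairwise vertex-disjoint holes $L_1,R_1,\dots,L_k,R_k$, in which each $L_i$ is clean and has the same degree as $R_i$. Forgetting the root of a cycle of length $q$ contributes a factor $1/q$.

Drop the condition on degrees for a moment. Take a map in $\mathcal V$, leave the $L_i$ as they are, and fill each $R_i$ with a planar map whose two holes are simple. By Lemma~\ref{lem:fill}, this produces maps of the required kind injectively, and it produces all the tame ones. By \eqref{eq:clean} and Corollary~\ref{cor:tame}, their vector of weights, divided by $t_g$, tends to
\[
\big(\Delta\bK^{-1}u\otimes\bG\bK^{-1}u\big)^{\otimes k}.
\]
Restoring the condition on degrees, each pair of holes contributes
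\[
\sum_{q=1}^2\frac1q\,(\Delta\bK^{-1}u)_q\,(\bG\bK^{-1}u)_q=u^\top(\bK\bG^{-1}\bK^\top)^{-1}u=2\mu,
\]
by Lemma~\ref{lem:cyl}.
\end{proof}

For a tame triangulation, let $X$ be the number of annuli in Lemma~\ref{lem:structure}. Their cores are jointly non-separating, hence pairwise non-homotopic. Every essential short cycle is homotopic to one of the cores. So $X$ is the number of classes counted in Theorem~\ref{thm:poisson}.

\begin{lemma}\label{lem:YX}
For a tame triangulation and $g>k$, $\ Y_k=2^kX(X-1)\cdots(X-k+1)$.
\end{lemma}

\begin{proof}
Two disjoint essential cycles in one annulus separate the surface. Cycles taken from distinct annuli do not, since $\Sigma_0$ is connected. So the first condition on a tuple says that its cycles $\gamma_1,\dots,\gamma_k$ are essential and lie in distinct annuli.

Let $\gamma$ be a collar of $L_i$ in the cut map. It cannot pass through both copies of a vertex of some $\gamma_j$. If it did, each of its edges would project to a loop crossing $\gamma_j$ exactly once. Such a loop is essential, so it lies in the annulus of $\gamma_j$, and this is impossible because $\gamma_j$ separates that annulus.

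Hence $\gamma$ projects to a short cycle. This cycle is homotopic to $\gamma_i$, so it is essential and avoids $\Sigma_0$. As in Lemma~\ref{lem:structure}, the disc of $\gamma$ then lies in the left half of the annulus of $\gamma_i$, capped by $L_i$. Conversely, every essential short cycle in that closed half is a collar of $L_i$.

Thus $L_i$ is clean exactly when no other essential short cycle of the annulus lies weakly to the left of $\gamma_i$. Cap the right end of the annulus with a disc. By Lemma~\ref{lem:discs}, the discs bounded by its essential short cycles have a largest element, so exactly one cycle has this property. Each annulus therefore offers exactly one cycle for each of its two orientations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Put $X=0$ on triangulations that are not tame; these have probability $o(1)$. We have $Y_k\le(2\xi)^k$. By Corollary~\ref{cor:tame} and the Cauchy--Schwarz inequality, non-tame triangulations contribute $o(1)$ to $\E\,Y_k$. Lemmas~\ref{lem:Y} and~\ref{lem:YX} then give
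\[
\E\,X(X-1)\cdots(X-k+1)\to\mu^k\qquad\text{for every }k.
\]
These are the factorial moments of $Poisson(\mu)$, which is determined by its moments.
\end{proof}

\section{Compositions and the number of simplicial triangulations}

Two compositions remain. The first removes the contractible short cycles, and the second provides the regularity needed to extract coefficients.

\begin{proposition}\label{prop:comp}
For $g\ge1$, $\ s_g(y)=t_g(\lambda)\,\Pb(\xi=0)$. Consequently $s_g(y)\sim e^{-\mu}\,t_g(\lambda)$ as $g\to\infty$.
\end{proposition}

\begin{proof}
Take a triangulation whose short cycles are all contractible, and consider the maximal discs that they bound. By Lemma~\ref{lem:discs}, these have disjoint interiors.

No maximal disc $D$ is bounded by a loop. To see this, look at the triangle on the other side of the loop, and at its two other sides.
\begin{itemize}
\item If they are glued to each other, the surface is a sphere.
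\item If they form a $2$-cycle, that cycle bounds a larger disc.
\item If they are two loops, each bounds a disc. Either one of these discs contains the triangle, and is then larger than $D$, or the triangle and the three discs form a sphere.
\end{itemize}
So the maximal discs are digons. Two of them cannot share an edge, since their union would be a larger digon or a sphere. Collapsing each to an edge therefore gives a simplicial triangulation.

Conversely, replace each edge of a simplicial triangulation by a triangulated digon with distinct corners, possibly a single edge. Every short cycle of the result lies inside one of these digons. So all short cycles are contractible, and the nontrivial digons are the maximal discs.

A triangulation of size $n$ has $3n$ edges. The triangulations with $\xi=0$ thus have total weight $s_g(\lambda J^3)$, which is $s_g(y)$ by \eqref{eq:J}. Theorem~\ref{thm:poisson} gives $\Pb(\xi=0)\to e^{-\mu}$.
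\end{proof}

\begin{lemma}\label{lem:arcs}
For $g\ge1$ and $|\beta|\le\pi$, $\ |s_g(ye^{\mathrm i\beta})|\le e^{-cg\beta^2}s_g(y)$.
\end{lemma}

\begin{proof}
In a simplicial triangulation, let $D_1,D_2$ be discs bounded by $3$-cycles. An edge joining two vertices of $\partial D_1$ belongs to $\partial D_1$, so $\partial D_2\setminus\partial D_1$ is connected. Hence, as in Lemma~\ref{lem:discs}, the discs are nested or have disjoint interiors.

Erase the interiors of the maximal such discs. This leaves a simplicial triangulation in which every contractible $3$-cycle bounds a face. Conversely, the faces of such a triangulation may be filled independently with simplicial triangulations of a triangle. Every new $3$-cycle lies inside one filled face, so the filled faces are the maximal discs. Therefore
\[
s_g(y)=\tilde s_g\big(yI(y)^2\big),
\]
where $I=1+y+3y^2+\cdots$ counts the fillings by inner vertices. The series $\tilde s_g$ has nonnegative coefficients, and it has no term of degree less than $2g-1$. The series $I$ converges because $s_g(y)$ is finite. Its first two terms give $|I(ye^{\mathrm i\beta})|\le e^{-c\beta^2}I(y)$, and the claim follows.
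\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z_g$ be the random variable with $\Pb(Z_g=n)=S(n,g)y^n/(6n\,s_g(y))$. From \eqref{eq:der},
\[
-\frac{d\log A}{d\log y}=\frac{(1-h)w}{6hA}=\frac1{2\theta},\qquad \frac{d}{d\log y}\,\frac1{2\theta}=\frac V{2\theta}.
\]
By Theorem~\ref{thm:tg} and Proposition~\ref{prop:comp}, $s_g(y)$ is locally uniformly equivalent to $\Gamma(2g-\frac52)A^{-2g}$ times a continuous positive function of $h$. Hence, for every real $\tau$,
\[
\E\,e^{\tau(Z_g-g/\theta)/\sqrt g}=e^{-\tau\sqrt g/\theta}\,\frac{s_g(ye^{\tau/\sqrt g})}{s_g(y)}\longrightarrow e^{V\tau^2/(2\theta)} .
\]
Together with Lemma~\ref{lem:arcs}, this allows us to apply Lemma~\ref{lem:llt}.

That lemma shows first that $V>0$, so $\theta$ is strictly decreasing in $h$. As $h\to0$ we have $A\sim1/(6h)$, so $\theta\to\frac12$. As $h\to\frac14$ we have $A=O(w^5)$, so $\theta\to0$. This proves the first assertion.

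Now choose $h$ with $g/\theta=n$. The lemma gives $\Pb(Z_g=n)\sim(2\pi nV)^{-1/2}$. Therefore
\[
S(n,g)=6n\,s_g(y)\,y^{-n}\,\Pb(Z_g=n)\sim\frac{6n\,e^{-\mu}\,t_g(\lambda)\,y^{-n}}{\sqrt{2\pi nV}},
\]
and substituting Theorem~\ref{thm:tg} gives the stated formula.
\end{proof}

\section{Conclusion and future directions}

We have obtained an explicit equivalent for the number of simplicial triangulations of an orientable surface whose genus is proportional to its size. Rapid growth entered three times: to pass from disconnected to connected surfaces, to linearise the Goulden--Jackson recurrence, and to show that cutting along short cycles leaves a single large piece. We close with two directions that we have not settled.

The first concerns longer cycles. The Poisson parameter can be written as
\[
\mu=\sum_{\ell=1}^{2}\frac{\cosh(\ell\kappa)-1}{\ell},
\]
a discrete form of the Mirzakhani--Petri intensity \cite{MP}. This suggests that the primitive classes of minimal length $\ell$ have limiting mean $(\cosh(\ell\kappa)-1)/\ell$ for every $\ell$. Such a law would lead to the enumeration of triangulations of any prescribed edge-width, and of flag triangulations.

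The second concerns the ends of the range, which Theorem~\ref{thm:main} does not cover. When $g/n\to0$, the fluctuations of the size exceed those controlled by Lemma~\ref{lem:arcs}. When $g/n\to\frac12$, the parameter $\mu$ diverges and corrections to the Poisson approximation should appear. That end leads towards the dense triangulations, whose genus is quadratic in the number of vertices.

\begin{thebibliography}{99}\small
\bibitem{Bender} E.~A. Bender, ``An asymptotic expansion for the coefficients of some formal power series,'' \emph{J. London Math. Soc.}, vol.~9, 1975.
\bibitem{BSZ} O.~Bodini, A.~Singh, and N.~Zeilberger, ``Asymptotic distribution of parameters in trivalent maps and linear lambda terms,'' arXiv:2106.08291, 2021.
\bibitem{BGM} J.~Bouttier, E.~Guitter, and G.~Miermont, ``Enumeration of maps with tight boundaries and the Zhukovsky transformation,'' preprint, 2024.
\bibitem{BL} T.~Budzinski and B.~Louf, ``Local limits of uniform triangulations in high genus,'' \emph{Invent. Math.}, vol.~223, 2021.
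\bibitem{CD} G.~Choquet and J.~Deny, ``Sur l'\'equation de convolution $\mu=\mu*\sigma$,'' \emph{C. R. Acad. Sci. Paris}, vol.~250, 1960.
\bibitem{EFLW} A.~Elvey Price, W.~Fang, B.~Louf, and M.~Wallner, ``Bivariate asymptotics via random walks: application to large genus maps,'' arXiv:2506.06924, 2025.
\bibitem{FKMS} W.~Fang, M.~Kang, M.~Mo{\ss}hammer, and P.~Spr\"ussel, ``Cubic graphs and related triangulations on orientable surfaces,'' \emph{Electron. J. Combin.}, vol.~25, 2018.
\bibitem{Gao} Z.~Gao, ``The number of rooted triangular maps on a surface,'' \emph{J. Combin. Theory Ser. B}, vol.~52, 1991.
\bibitem{GJ} I.~P. Goulden and D.~M. Jackson, ``The KP hierarchy, branched covers, and triangulations,'' \emph{Adv. Math.}, vol.~219, 2008.
\bibitem{HZ} J.~Harer and D.~Zagier, ``The Euler characteristic of the moduli space of curves,'' \emph{Invent. Math.}, vol.~85, 1986.
\bibitem{JL} S.~Janson and B.~Louf, ``Short cycles in high genus unicellular maps,'' \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, vol.~58, 2022.
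\bibitem{KM} B.~Kr\"uger and K.~Mecke, ``Genus dependence of the number of (non-)orientable surface triangulations,'' arXiv:1603.05618, 2016.
\bibitem{LZ} S.~K. Lando and A.~K. Zvonkin, \emph{Graphs on Surfaces and Their Applications}. Springer, 2004.
\bibitem{Lions} T.~Lions, ``Local limits of uniform triangulations with boundaries in high genus,'' arXiv:2603.05491, 2026.
\bibitem{Louf} B.~Louf, ``Planarity and non-separating cycles in uniform high genus quadrangulations,'' \emph{Probab. Theory Related Fields}, 2022.
\bibitem{MSW} M.~Mari\~no, R.~Schiappa, and M.~Weiss, ``Nonperturbative effects and the large-order behavior of matrix models and topological strings,'' \emph{Commun. Number Theory Phys.}, vol.~2, 2008.
\bibitem{MP} M.~Mirzakhani and B.~Petri, ``Lengths of closed geodesics on random surfaces of large genus,'' \emph{Comment. Math. Helv.}, vol.~94, 2019.
\bibitem{MT} L.~Monk and J.~Thomas, ``The tangle-free hypothesis on random hyperbolic surfaces,'' \emph{Int. Math. Res. Not.}, 2022.
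\bibitem{SL} T.~Sulanke and F.~H. Lutz, ``Isomorphism-free lexicographic enumeration of triangulated surfaces and 3-manifolds,'' \emph{European J. Combin.}, vol.~30, 2009.
\bibitem{Tutte} W.~T. Tutte, ``A census of planar triangulations,'' \emph{Canad. J. Math.}, vol.~14, 1962.
\end{thebibliography}

\end{document}
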